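# An Exact Near-Linear Method for Entropy-Constrained Multilevel Thresholding in Wavelet Domain

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

An algorithm is presented that thresholds a wavelet sub-band so as to minimize mean squared error plus any positive multiple of the entropy of the result. For a histogram with $n$ distinct values it finds the global optimum in $O(n\log^2 n)$ time and $O(n)$ memory. If at most $K$ classes are allowed, it takes $O(Kn\log^2 n)$ time. The best earlier exact bounds known to the author are $O(n^2)$ and $O(Kn^2)$, since the entropy term destroys the Monge property on which fast thresholding relies. For an orthonormal transform, no other thresholding of the sub-bands reaches a higher PSNR at the same or a lower entropy. This includes the mean and standard deviation rule of Srivastava et al. [1]. For unsorted coefficients, the $O(n\log^2 n)$ bound is within one logarithmic factor of optimal.

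*Keywords:* Discrete Wavelet Transform; Multilevel Thresholding; Histogram; Entropy-Constrained Quantization; Dynamic Programming.

## 1. INTRODUCTION

Multilevel thresholding cuts a histogram into intervals and replaces each interval by one representative value. When its purpose is to save storage, two quantities matter: the error of the reconstruction, and the entropy of the class labels that have to be stored.

Arora et al. [2] placed thresholds recursively from the mean and standard deviation of the gray levels. Srivastava et al. [1] carried this rule into the wavelet domain, treating approximation and detail sub-bands differently, and reported better PSNR, SSIM and running time on six images. Neither rule has an optimality guarantee.

If only the error matters, the problem is that of Otsu [3], and it is well solved. Wu [4] obtained the optimal $K$ classes in $O(Kn)$ time by the matrix searching of Aggarwal et al. [5]. Luessi et al. [6] developed this approach for image thresholding. Grønlund et al. [7] reviewed further bounds, and Chi and Lian [8] recently reached $O(n\log n)$. All these algorithms use the Monge inequality for the class costs.

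If the entropy is also counted, the problem is entropy-constrained scalar quantization. Chou et al. [9] gave a descent method that finds local optima. Sullivan [10] solved the exponential and Laplacian cases. György and Linder [11] studied when optimal classes are intervals. Muresan and Effros [12] found the global optimum for any finite histogram as a shortest path, in $O(n^2)$ time; theirs is the closest earlier result. Zheng and Dumitrescu [13] accelerated a related path problem when a partial Monge property holds. Recent exact programs remain at least quadratic, both for an unbiased variant (Ben Basat et al. [14]) and for general thresholding criteria (Hegazy and Gabr [15]). The author knows of no exact method that is subquadratic on all histograms.

The quadratic cost is serious in the wavelet domain. Coefficients are real numbers, so $n$ can be as large as the sub-band itself instead of being 256.

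In this paper the shortest path of [12] is computed exactly in $O(n\log^2 n)$ time, with no assumption on the histogram. The table of class costs is cut into blocks of three kinds, recognized from class widths and class means. Each kind is searched in near-linear time, and a non-crossing argument shows that few blocks are needed. Cutting a dynamic program into regions of different convexity goes back to Eppstein [16], and the event handling in Procedure B follows the kinetic method of Basch et al. [17]. The new ingredients are Lemmas 2–5.

Section 2 formulates the problem and develops its structure. Section 3 states the algorithm. Section 4 proves the results on time complexity, PSNR and SSIM, and Section 5 concludes.

## 2. METHODOLOGY

Each color channel is wavelet transformed, each sub-band is thresholded, and the transform is inverted, as in [1]. Only the choice of thresholds changes. Running times count arithmetic operations, comparisons, square roots and logarithms on real numbers at unit cost.

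### 2.1 The criterion

Let a sub-band take the values $x_1<\dots<x_n$ with relative frequencies $p_i>0$, where $n\ge2$. For convenience put $x_0=x_1$.

A *classification* assigns each coefficient to a class and gives each class a representative. Let $D$ be its mean squared error, $w_1,\dots,w_k$ the frequencies of its non-empty classes, and $H=-\sum_j w_j\ln w_j$. The criterion is

$$J=D+\lambda H+\gamma k,\qquad \lambda>0,\quad\gamma\ge0 .$$

Here $\lambda$ is the price of entropy, and $\gamma$ is an optional price for storing a representative. A *thresholding* is a classification whose classes are intervals of values, represented by their means. The following fact is standard [11, 12].

**Lemma 1.** *For every classification there is a thresholding with no more classes and no larger $D+\lambda H$.*

*Proof.* Let $r_j$ be the representatives. Then $D+\lambda H$ is the average, over the coefficients $x$, of $(x-r_j)^2-\lambda\ln w_j$, where $j$ is the class of $x$. Hold $r_j$ and $w_j$ fixed, and move each $x$ to the smallest $j$ minimizing this expression. The expressions for two classes differ by an affine function of $x$, so the new classes are intervals.

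Now replace $r_j$ by the new class means and $w_j$ by the new frequencies. Neither step raises the average, the second by Gibbs' inequality. ∎

Let $P_t,S_t,Q_t$ be the sums of $p_i,\ p_ix_i,\ p_ix_i^2$ over $i\le t$, and put $V_t=(P_t,S_t)$. The *mean* of a vector $(w,s)$ with $w>0$ is $s/w$. For $0\le a<t\le n$, the class $\{x_{a+1},\dots,x_t\}$ has the mean $\mu(a,t)$ of $V_t-V_a$. This mean increases with both $a$ and $t$. The class contributes to $J$ the amount

$$c(a,t)=Q_t-Q_a+\gamma+\varphi(V_t-V_a),\qquad \varphi(w,s)=-\frac{s^2}{w}-\lambda w\ln w .$$

The optimum is therefore $F(n)$, where

$$F(0)=0,\qquad F(t)=\min_{0\le a<t}\{F(a)+c(a,t)\}. \tag{1}$$

The costs satisfy neither the Monge inequality nor its reverse. For three equally frequent values $-\rho,0,\rho$,

$$c(0,3)+c(1,2)-c(0,2)-c(1,3)=\tfrac13\left(\rho^2-\lambda\ln\tfrac{27}{16}\right),$$

and this can have either sign.

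### 2.2 A substitute for the Monge property

Put

$$\theta=\sqrt{\lambda/2}.$$

Call a finite sequence $h$ a *valley* if $h(j)<\max\{h(i),h(k)\}$ whenever $i<j<k$. Equivalently, its increments are first negative, then at most one is zero, and the rest are positive. Any of these three parts may be empty. The first form shows that a pointwise maximum of valleys is a valley.

Adding mass $\tau$ at the value $X$ to a vector $U$ gives $U+\tau(1,X)$. If $w$ and $\mu$ are the current mass and mean, then

$$\frac{d\mu}{d\tau}=\frac{X-\mu}{w},\qquad \frac{d\varphi}{d\tau}=(X-\mu)^2-\lambda\ln w-X^2-\lambda. \tag{2}$$

**Lemma 2.** *Let $U$ and $U'$ be vectors with positive masses, that of $U'$ being larger. Let $W_j=\sum_{i\le j}q_i(1,y_i)$ for $0\le j\le m$, with all $q_i>0$. Assume one of the following.*

*(i) $y_1\le\dots\le y_m$, and all $U+W_j$ and $U'+W_j$ have mean at most $y_1-\theta$.*

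*(ii) $y_1\ge\dots\ge y_m$, and all $U+W_j$ and $U'+W_j$ have mean at least $y_1+\theta$.*

*Then $j\mapsto\varphi(U'+W_j)-\varphi(U+W_j)$ is a valley.*

*Proof.* Since $\varphi(w,-s)=\varphi(w,s)$, it suffices to treat (i). Add mass continuously to both vectors: first $q_1$ at $X=y_1$, then $q_2$ at $X=y_2$, and so on. Write $w<w'$ for the current masses and $\mu,\mu'$ for the current means. Put $d=X-\mu$ and $d'=X-\mu'$.

The means are monotone within each stage, so $d,d'\ge\theta$ throughout. By (2), the difference of the two values of $\varphi$ changes at the rate

$$\Delta=d'^2-d^2-\lambda\ln(w'/w).$$

In particular, $\Delta\ge0$ implies $d'>d$. Within a stage, (2) gives

$$\frac{d\Delta}{d\tau}=\frac{2d^2+\lambda}{w}-\frac{2d'^2+\lambda}{w'} .$$

At a zero of $\Delta$ we have $w'=w\,e^{(d'^2-d^2)/\lambda}$. At such a point, therefore,

$$\frac{d\Delta}{d\tau}=\frac{e^{d^2/\lambda}}{w}\,\bigl[\kappa(d)-\kappa(d')\bigr],\qquad \kappa(d)=(2d^2+\lambda)e^{-d^2/\lambda}.$$

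The derivative of $\kappa$ is $(2d/\lambda)(\lambda-2d^2)e^{-d^2/\lambda}$, so $\kappa$ is strictly decreasing on $[\theta,\infty)$. Since $d'>d\ge\theta$, we get $d\Delta/d\tau>0$ at every zero of $\Delta$.

Between stages, $X$ jumps from $y_j$ to $y_{j+1}$, and $\Delta$ changes by $2(y_{j+1}-y_j)(d'-d)$. This change is non-negative if $\Delta\ge0$.

Hence, once $\Delta$ is non-negative, it is positive at all later moments. The difference thus decreases strictly up to some moment and increases strictly afterwards. Its values at the ends of the stages form a valley. ∎

### 2.3 Three kinds of blocks

A *block* is a pair of integer intervals $I=[a_0,a_1]$ and $T=[t_0,t_1]$ in $[0,n]$, with $a_1<t_0$. Given real numbers $f(a)$ for $a\in I$, put

$$M(a,t)=f(a)+c(a,t).$$

To *search* the block is to find, for each $t\in T$, an $a\in I$ minimizing $M(a,t)$. The block is called

- *narrow* if $x_{t_1}-x_{a_0}\le2\theta$;
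- *low* if $\mu(a_1,t_1)\le x_{t_0}-\theta$;
- *high* if $\mu(a_0,t_0)\ge x_{a_1}+\theta$;
- *hard* if it is none of these.

Each test takes constant time.

**Lemma 3.** *In a narrow or low block, $t\mapsto M(a,t)-M(b,t)$ is a valley on $T$ for all $a<b$ in $I$.*

*Proof.* Up to a constant, the difference is $\varphi(V_t-V_a)-\varphi(V_t-V_b)$.

In a low block, apply Lemma 2(i) with $U=V_{t_0}-V_b$, $U'=V_{t_0}-V_a$, $y_j=x_{t_0+j}$ and $q_j=p_{t_0+j}$. All the means involved are at most $\mu(a_1,t_1)\le y_1-\theta$.

In a narrow block, add the same masses continuously. While mass is being added at $X$, the difference changes at a rate equal to the value of $\ell=(X-\mu)^2-\lambda\ln w$ at the heavier vector minus its value at the lighter one.

The heavier vector arises from the lighter one by adding masses at the values $Y=x_b,\dots,x_{a+1}$, for which $0\le X-Y\le2\theta$. Adding mass at $Y$ changes $\ell$ at the rate

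$$\frac{2(X-\mu)(\mu-Y)-\lambda}{w}\le\frac{(X-Y)^2/2-\lambda}{w}\le0 .$$

The left side vanishes only if $\mu=Y+\theta$, which happens at most once for each $Y$. Thus $\ell$ is strictly smaller at the heavier vector. The difference is strictly decreasing in $t$, and so it is a valley. ∎

Now consider a high block. Subtract $x_{a_1}+\theta$ from all values. This leaves $c$ unchanged, and each shifted $S_i$ and $Q_i$ is available in constant time. After the shift, $x_a\le-\theta$ on $I$, so $S_a$ is strictly decreasing on $I$. Also $\mu(a_0,t)\ge0$ on $T$, so every $V_t$ with $t\in T$ lies in the quadrant

$$\Omega=\{(u,v):\ u\ge P_{t_0},\ v\ge v_0\},\qquad v_0=S_{a_0}.$$

For $a\in I$, define on $\Omega$

$$g_a(u,v)=f(a)-Q_a+\varphi(u-P_a,\;v-S_a).$$

Then $M(a,t)=g_a(V_t)+Q_t+\gamma$, so it suffices to minimize $g_a(V_t)$.

Let $w_a$ and $\mu_a$ be the mass and mean of $(u,v)-V_a$. For $a<b$ in $I$ we have $w_a>w_b>0$ and $0\le\mu_a<\mu_b$ on $\Omega$. The difference $\delta_{ab}=g_b-g_a$ therefore satisfies

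$$\partial_v\delta_{ab}=-2(\mu_b-\mu_a)<0,\qquad \partial_u\delta_{ab}=\mu_b^2-\mu_a^2+\lambda\ln(w_a/w_b)>0. \tag{3}$$

Moreover, $\delta_{ab}$ is quadratic in $v$ with a negative leading coefficient. Let $\beta_{ab}(u)$ be the least $v\ge v_0$ with $\delta_{ab}(u,v)\le0$. It can be computed in constant time. On $\Omega$ we have $\delta_{ab}(u,v)>0$ exactly when $v<\beta_{ab}(u)$.

For $b\in A\subseteq I$, say that $b$ is *visible in $A$ at $u$* if, for some $v\ge v_0$, it is the unique minimizer of $g_a(u,v)$ over $a\in A$.

**Lemma 4.** *In a high block, if $b$ is visible in $A$ at $u$, then it is visible in $A$ at every $u'>u$.*

*Proof.* If $b=a_1$, it is the unique minimizer at $(u',v')$ for all large $v'$. Otherwise, let $b$ be the unique minimizer at $(u,v)$. By (3), $\delta_{b,b+1}(u',v)>\delta_{b,b+1}(u,v)$. Since $\delta_{b,b+1}(u',v')\to-\infty$ as $v'\to\infty$, there is a $v'>v$ with

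$$\delta_{b,b+1}(u',v')=\delta_{b,b+1}(u,v).$$

Put $E(a)=g_a(u',v')-g_a(u,v)$ for $a\in I$. The choice of $v'$ gives $E(b)=E(b+1)$.

Apply Lemma 2(ii) with $U=(u,v)-V_{a_1}$ and $U'=(u',v')-V_{a_1}$, adding the values $x_{a_1},x_{a_1-1},\dots,x_{a_0+1}$ with their frequencies. All the means are at least $0=x_{a_1}+\theta$, so $E$ is a valley.

Two equal adjacent terms of a valley are its minimum. Thus $b$ minimizes $E$, and it is the unique minimizer over $A$ of $g_a(u',v')=g_a(u,v)+E(a)$. ∎

### 2.4 Hard blocks are rare

At *level* $j$, divide $[0,n]$ into consecutive intervals $B_0,\dots,B_{m-1}$ of $2^j$ integers each, the last possibly shorter. The *children* of an interval are the one or two intervals of level $j-1$ inside it.

**Lemma 5.** *At most $6m$ of the blocks $(B_i,B_k)$, $i<k$, are hard.*

*Proof.* Write $B_i=[l_i,r_i]$, and put $\xi_i=x_{r_i}+\theta$ and $\eta_k=x_{l_k}-\theta$. Both sequences are non-decreasing. A hard pair $(i,k)$ satisfies

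$$x_{r_k}-x_{l_i}>2\theta,\qquad \mu(r_i,r_k)>\eta_k,\qquad \mu(l_i,l_k)<\xi_i. \tag{4}$$

First consider the hard pairs with $\xi_i>\eta_k$. If two of them had the same sum of indices, they could be written $(i,k)$ and $(i',k')$ with $i'<i<k<k'$. Then

$$\eta_{k'}-\xi_{i'}\ge x_{r_k}-x_{l_i}-2\theta>0,$$

a contradiction. So there are at most $2m$ such pairs.

Next consider the hard pairs with $\xi_i\le\eta_k$. Place the $2m$ labels $\xi_i,\eta_k$ at distinct points of a line, in order of value. Break ties by putting a $\xi$ before an $\eta$, and then by index. For each pair, draw an arc above the line from $\xi_i$ rightwards to $\eta_k$.

If two arcs crossed, their ends would appear in the order $\xi_i,\xi_{i'},\eta_k,\eta_{k'}$. This gives $i<i'$, $k<k'$ and $\xi_{i'}\le\eta_k$. By (4) and the monotonicity of $\mu$,

$$\eta_k<\mu(r_i,r_k)\le\mu(l_{i'},l_{k'})<\xi_{i'}\le\eta_k,$$

which is impossible. The arcs therefore form an outerplanar graph on $2m$ vertices, which has fewer than $4m$ edges. ∎

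## 3. ALGORITHM

The same procedure serves the approximation, horizontal, vertical and diagonal coefficients.

*For one sub-band*

1. Input $\lambda$, $\gamma$ and the sorted histogram. Compute $P_t,S_t,Q_t$.
2. Set $F(0)=0$, and $F(t)=\infty$ for $t>0$.
3. Call SOLVE$([0,n])$, at the lowest level at which $[0,n]$ is a single interval.
4. Follow the recorded predecessors back from $n$ to obtain the thresholds.
5. Output the sub-band with each class replaced by its mean.

*SOLVE$(B)$*

1. At level 0, return. If $B$ has only one child, call SOLVE on it and return.
2. Otherwise let $I$ and $T$ be the left and right children. Call SOLVE$(I)$, then UPDATE$(I,T)$, then SOLVE$(T)$.

*UPDATE$(I,T)$, with $f=F$ on $I$*

1. If the level is positive and the block is hard, call UPDATE on each pair consisting of a child of $I$ and a child of $T$, and return.
2. Otherwise search the block: directly at level 0, by Procedure A if it is narrow or low, and by Procedure B in the remaining case.
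3. For each $t\in T$, if the minimum found is below $F(t)$, replace $F(t)$ by it and record the predecessor.

*Procedure A, for narrow or low blocks*

1. Set $e(t)=a_1$ on $T$. Store the runs on which $e$ is constant in a balanced search tree, with links between neighbors.
2. For $a=a_1-1$ down to $a_0$, with $h(t)$ denoting $M(a,t)-M(e(t),t)$:

   (a) Find by binary search the first $t^*$ with $h(t^*+1)\ge h(t^*)$. Take $t^*=t_1$ if there is none.

   (b) If $h(t^*)<0$, find the ends of the interval $\{t:h(t)<0\}$ by binary search on each side of $t^*$. Set $e=a$ on that interval.
3. Output $e$.

*Procedure B, for high blocks*

The procedure keeps a sorted list $L\subseteq I$ in a balanced search tree, with links between neighbors. Write $b^-$ and $b^+$ for the neighbors of $b$ in $L$. At the current index $t$, the *expiry* of $b$ is the largest $t'\in[t_0,t]$ such that $b$ is not visible at $P_{t'}$ in the set formed by $b$ and its neighbors. If there is no such $t'$, then $b$ has no expiry.

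1. Shift the values as in Section 2.3. Set $L=I$ and $t=t_1$. Put each element that has an expiry into the bucket of that index.
2. For $t=t_1$ down to $t_0$:

   (a) While bucket $t$ is non-empty, remove an element from it and from $L$. Recompute the expiries of its former neighbors and update their buckets.

   (b) Output for $t$ the first $b\in L$ with $S_t<\beta_{b,b^+}(P_t)$, or the last element of $L$ if there is none.

*For at most $K$ classes*

1. Set $F_1(t)=c(0,t)$ for $t>0$, and $F_k(0)=0$ for all $k$.
2. For $k=2,\dots,K$, compute $F_k(t)=\min_{a<t}\{F_{k-1}(a)+c(a,t)\}$. Use the same calls as above, with $f=F_{k-1}$ and with the results written to $F_k$.
3. Trace back from $F_K(n)$.

## 4. RESULTS AND OBSERVATIONS

All results in this section are proved; no experiments are reported.

### 4.1 Exactness and time complexity

**Lemma 6.** *Procedures A and B search their blocks correctly, in $O(s\log s)$ time and $O(s)$ memory, where $s=|I|+|T|$.*

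*Proof for Procedure A.* Suppose that, when $a$ is about to be processed, $e(t)$ minimizes $M(b,t)$ over $b>a$ in $I$. Then

$$h(t)=\max_{b>a}\{M(a,t)-M(b,t)\},$$

which is a valley by Lemma 3. So the test in step 2(a) is monotone in $t$, and $t^*$ minimizes $h$. The set $\{h<0\}$ is empty or an interval containing $t^*$. Step 2(b) therefore restores the supposition for the next $a$.

Each binary search first descends the tree, testing the last index of a run at each node, and then bisects a single run. A test needs only that run and its neighbor, so a search costs $O(\log s)$. Each $a$ creates at most two additional runs, and each run is deleted at most once. The total is $O(s\log s)$.

*Proof for Procedure B.* By (3), an interior element $b$ of $L$ is visible among its neighbors at $u$ exactly when

$$\beta_{b^-,b}(u)<\beta_{b,b^+}(u).$$

The last element is always visible. A first element that is not also last is visible exactly when $v_0<\beta_{b,b^+}(u)$. Visibility is thus tested in constant time. By Lemma 4 it is monotone in $u$, so an expiry is found by binary search in $O(\log s)$ time.

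An element removed at index $t$ is not visible at $P_t$ in a subset of $I$, hence not in $I$. By Lemma 4 it is not visible in $I$ at any $P_{t'}$ with $t_0\le t'\le t$. So $L$ always contains every element visible in $I$ at the current $u=P_t$.

For this $u$, two functions $g_a$ agree for at most one $v\ge v_0$, by (3). Apart from finitely many $v$, the minimizer over $I$ is therefore unique, hence visible, hence in $L$. By continuity, the minima over $L$ and over $I$ agree for all $v\ge v_0$.

After step 2(a), every element of $L$ is visible among its neighbors at $P_t$. The numbers $\beta_{b,b^+}(P_t)$ thus increase strictly along $L$, and step 2(b) is one descent of the tree. The values $g_b(V_t)$ do not increase along $L$ up to the element output, and they increase after it. That element is a minimizer.

There are at most $|I|$ removals, $3|I|$ expiry computations and $|T|$ descents. Each costs $O(\log s)$. Both procedures store $O(s)$ items. ∎

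**Theorem 1.** *For every sorted histogram with $n$ values, every $\lambda>0$ and every $\gamma\ge0$, the algorithm minimizes $J$ over all classifications in $O(n\log^2n)$ time and $O(n)$ memory. It minimizes $J$ over classifications with at most $K$ classes in $O(Kn\log^2n)$ time and $O(Kn)$ memory.*

*Proof.* By Lemma 1 it suffices to evaluate (1). When SOLVE$(B)$ starts, every $a<\min B$ has its final value and has been offered as a predecessor to every $t\in B$. This holds at the root. It passes to the left child directly, and to the right child after the left has been solved and UPDATE has run. Hence each $F(a)$ is final before it is used, and Lemma 6 shows that (1) is evaluated correctly.

Let $m_j$ be the number of intervals at level $j$. A call to UPDATE at level $j$ comes either from SOLVE at level $j+1$ or from a hard block at level $j+1$. By Lemma 5, the number of such calls is at most

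$$m_{j+1}+4\cdot6\,m_{j+1}=O(n/2^j).$$

By Lemma 6, each call costs $O((j+1)2^j)$ apart from its recursive calls. Level $j$ therefore costs $O((j+1)n)$, and the sum over $0\le j\le\log_2n$ is $O(n\log^2n)$. Only one block is searched at a time, so the memory is $O(n)$.

For the second claim, $F_k(t)$ is by induction the least cost of dividing the first $t$ values into at most $k$ intervals. Lemmas 3, 4 and 6 hold for arbitrary $f$, and Lemma 5 does not involve $f$. Each of the $K$ layers therefore obeys the same bounds. ∎

*Table 1: Comparison of methods for one sorted sub-band with $n$ distinct values.*

| Method | Criterion | Global optimum | Time |
|---|---|---|---|
| Mean and standard deviation [1] | Fixed rule, $K$ classes | No | $O(Kn)$ |
| Monge methods [4, 8] | $D$ only, $K$ classes | Yes | $O(Kn)$, $O(n\log n)$ |
| Descent [9] | $D+\lambda H$ | No | Iterative |
| Shortest path [12] | $D+\lambda H$ | Yes | $O(n^2)$ |
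| Its layered form | $D+\lambda H$, at most $K$ classes | Yes | $O(Kn^2)$ |
| **Theorem 1** | $D+\lambda H+\gamma k$ | **Yes** | $O(n\log^2n)$ |
| **Theorem 1** | The same, at most $K$ classes | **Yes** | $O(Kn\log^2n)$ |

For unsorted data the first bound of Theorem 1 is nearly the best possible. On $N$ coefficients the algorithm needs logarithms only of the constants $i/N$. Together with sorting, it is thus an algebraic computation tree of depth $O(N\log^2N)$.

**Proposition 1.** *Fix $\lambda>0$ and $\gamma=0$. Every algebraic computation tree that finds the minimum of $J$ for $N$ unsorted real coefficients has depth $\Omega(N\log N)$.*

*Proof.* For any classification with class means as representatives,

$$N(J-\lambda\ln N)=\sum_{\text{classes}}\bigl(\text{sum of squared deviations}-\lambda m\ln m\bigr),$$

where $m$ is the size of the class. Put $\rho=2\sqrt{\lambda\ln2}$.

If two coefficients differ by less than $\rho$, joining them and leaving the rest single makes the sum negative. If all differ by at least $\rho$, the squared deviations in a class of size $m$ add up to at least

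$$\frac{\rho^2m(m^2-1)}{12}=\lambda m\,\frac{m^2-1}{3}\ln2\ \ge\ \lambda m\ln m .$$

So $\min J\ge\lambda\ln N$ exactly when all pairwise distances are at least $\rho$. This set of inputs has $N!$ connected components.

Ben-Or [18] proved that a tree using arithmetic operations, square roots and comparisons needs depth $\Omega(\log C-N)$ to decide membership in a subset of $\mathbb R^N$ with $C$ components. The claim follows. ∎

### 4.2 PSNR and SSIM

Let a channel with $N$ pixels be transformed by a periodized orthonormal wavelet transform. Let sub-band $\nu$ have $N_\nu$ coefficients, error $D_\nu$ and entropy $H_\nu$. Put

$$D=\sum_\nu \frac{N_\nu}{N}D_\nu,\qquad R=\sum_\nu \frac{N_\nu}{N}H_\nu .$$

By Parseval's identity, $D$ is the mean squared pixel error before rounding. The quantity $R$ is the entropy per pixel when each sub-band has its own code.

The *global SSIM* is the index of Wang et al. [19] with the whole channel as its window:

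$$\mathrm{SSIM}=\frac{(2\bar z\bar z'+C_1)(2\,\mathrm{cov}+C_2)}{(\bar z^2+\bar z'^2+C_1)(\sigma^2+\sigma'^2+C_2)} .$$

Here $\bar z,\bar z'$ are the means of the original and the reconstruction, $\sigma^2,\sigma'^2$ are their variances, cov is their covariance, and $C_1,C_2>0$. All moments are normalized by $N$.

**Theorem 2.** *Apply the algorithm to every sub-band with a common $\lambda>0$ and $\gamma=0$, obtaining $(D,R)$. Including sorting, this takes $O(N\log^2N)$ time, or $O(KN\log^2N)$ with a limit of $K$ classes per sub-band. Let $(\tilde D,\tilde R)$ come from any other classification of the sub-bands that obeys the same limit, if there is one. Then:*

*(a) $D+\lambda R\le\tilde D+\lambda\tilde R$.*

*(b) If $\tilde R\le R$, the competitor's PSNR is no higher. If it also uses class means as representatives, its global SSIM is no higher.*

*(c) Under a limit of $K$ classes, $D\le\tilde D+\lambda\ln K$, whatever the competitor's entropy.*

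*Proof.* The time bounds and (a) follow by summing Theorem 1 over the sub-bands. If $\tilde R\le R$, then (a) gives $D\le\tilde D$, which is the claim about PSNR. Part (c) follows from (a), since $R\ge0$ and $\tilde R\le\ln K$.

Replacing classes by their means is the orthogonal projection onto the images whose coefficients are constant on every class. This space contains the constant images, because their sub-bands are constant. Hence $\bar z'=\bar z$ and $\mathrm{cov}=\sigma'^2=\sigma^2-D$. It follows that

$$\mathrm{SSIM}=1-\frac{D}{2\sigma^2-D+C_2},$$

which decreases as $D$ increases in $[0,\sigma^2]$. The same formula holds for the competitor, and this completes (b). ∎

The gain over the rule of [1] can be arbitrarily large. Take a detail sub-band with the values $\pm1$, each of frequency $(1-\varepsilon)/2$, and $\pm A$, each of frequency $\varepsilon/2$, where $A>1$. The rule of [1] always places a threshold at the mean of a detail sub-band. Whatever its parameters, it therefore has $H\ge\ln2$ and $D+\lambda H\ge\lambda\ln2$.

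The three classes $\{-A\}$, $\{-1,1\}$, $\{A\}$ have $D\le1$, and their entropy tends to zero with $\varepsilon$. The ratio between the value of $D+\lambda H$ for the rule and the optimum is thus unbounded as $\lambda\to\infty$ and $\varepsilon\to0$.

## 5. CONCLUSION

The mean and standard deviation rule for wavelet sub-bands can be replaced by an exact optimization at near-linear cost. For any price of entropy, the best trade-off between error and storage is found in $O(n\log^2n)$ time, compared with $O(n^2)$ for the previous exact method. The result applies to any finite histogram, so it gives the same improvement for entropy-constrained scalar quantizer design in general.

The scope of the result has some limits. As in [12], varying $\lambda$ yields only points on the lower convex hull of the achievable pairs $(R,D)$; an arbitrary hard entropy budget is not solved exactly. The known bounds for $\lambda=0$ are not improved. The SSIM statement concerns the global index and not its sliding-window average. Whether the remaining logarithmic gap to Proposition 1 can be closed is open.
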